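\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Sing}{Sing}

\title{Singularities in leaf closures of the Jouanolou foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every regular leaf of the Jouanolou
foliation of degree \(d\geq2\) accumulates at all \(d^2+d+1\)
singular points. This implies the lower bound of Corr\^ea and Reis
and the absence of exceptional minimal sets, and recovers a recent
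result of Gehlawat. We minimise two elementary quantities over a
leaf closure and differentiate once at each minimum. Apart from
basic facts on differential equations, the proof uses only
Liouville's theorem and Poincar\'e's linearisation theorem.
\end{abstract}

\maketitle

\section{Introduction}

We determine the singular points in the leaf closures of the
Jouanolou foliation \(\J_d\), which is defined on \(\PP^2\) by the
homogeneous vector field
\[
J_d(z_1,z_2,z_3)=(z_2^d,z_3^d,z_1^d),\qquad d\geq2.
\]
The background is a question of Camacho, Lins Neto and Sad
\cite{CLS} on foliations of the plane: \textit{can the closure of a
regular leaf avoid the singular set?} Such a closure would contain
an exceptional minimal set, that is, a minimal nonempty compact
union of regular leaves. For \(\J_d\) with \(2\leq d\leq5\), Camacho
and de Figueiredo ruled this out by a validated computation
\cite{CF}. Corr\^ea and Reis ruled it out in all degrees
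\cite[Theorem~3]{CR}. They showed that the closure of each regular
leaf contains at least
\[
b_d=\max\{k_d,3k_d-3\},\qquad k_d=\lfloor(d+1)/2\rfloor,
\]
singular points. We prove their theorem in the following sharp form.

\begin{theorem}\label{thm:main}
Let \(d\geq2\). The closure of every regular leaf \(L\) of \(\J_d\)
contains \(\Sing(\J_d)\). Hence
\[
\#\bigl(\overline L\cap\Sing(\J_d)\bigr)=d^2+d+1\geq b_d,
\]
and \(\J_d\) has no exceptional minimal set.
\end{theorem}

The sharp form is due to Gehlawat \cite[Corollary~1.2]{G2}. His
proof combines the potential constructed in \cite{G1} with
hyperbolic dynamics, Takeuchi's solution of the Levi problem and
the Brunella--Ghys classification of transversely holomorphic
flows. One can also deduce it from \cite{CR}, the absence of
invariant algebraic curves \cite{Jouanolou} and unique ergodicity
\cite{FS2,DNS}: the support of the harmonic current lies in every
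leaf closure and is preserved by the symmetries. None of these
results is used below. The papers \cite{CR,G2} also treat other
foliations, including perturbations of \(\J_d\); our contribution is
an elementary proof for \(\J_d\) itself.

We keep the outline of \cite{CR}, whose reduction to a coordinate
line goes back to \cite{CF}. A leaf closure meets such a line, a
diagonal symmetry brings the coordinates of the intersection point
into a narrow sector, and a point of the sector leads to
\([1:1:1]\). The sector, and the use of the cyclic order of three
coordinates to compare their extremes, are ideas of \cite{CR}.
There, most of the work lies in following a Lipschitz flow for
infinite time, with lower bounds for the moduli, exponential decay
of the angles and a perturbed Lyapunov inequality. We replace this
analysis by the choice of an extremal point of the leaf closure.

The argument proceeds in three steps. First, among the points of
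the closure we choose one whose coordinates lie in the narrowest
possible sector. If the angle is less than \(\pi/d\), one derivative
shows that it is zero, and a second minimisation then gives
\([1:1:1]\). Coordinates may vanish throughout, so the moduli need
no estimate and entry from a coordinate line needs no separate
proof. Second, our sector is twice as wide as that of \cite{CR},
so a single line yields \(d+1\geq3\) consecutive singular points.
Third, a singular point has only two separatrices. The pigeonhole
principle then produces, inside any leaf closure, a leaf closure
invariant under all the diagonal symmetries.

\section{Singularities, symmetries and leaf closures}

Put \(N=d^2+d+1\) and \(\xi=e^{2\pi\ii/N}\). Indices of coordinates
are read modulo \(3\). A point \([z]\) is singular when
\(J_d(z)\in\C z\). If \(z_3=0\), this condition forces \(z_1=0\) and
then \(z_2=0\), so all singular points lie in the chart \(z_3=1\).
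There the foliation is generated by
\[
X_d(w_1,w_2)=(w_2^d-w_1^{d+1},\,1-w_1^dw_2),
\]
whose zeros are the \(N\) points \((\zeta,\zeta^{-d})\) with
\(\zeta^N=1\).

The field \(J_d\) commutes with complex conjugation and with
\(A(z)=(z_2,z_3,z_1)\), and
\[
J_d(Dz)=\xi^dDJ_d(z),\qquad
\text{where}\quad D(z)=(z_1,\xi z_2,\xi^{-d}z_3).
\]
These three maps therefore permute the regular leaves and the
singular points. The first two fix the singular point
\(p_0=[1:1:1]\). The points
\[
p_j=D^j(p_0)=[1:\xi^j:\xi^{-dj}],\qquad j\in\mathbb Z/N\mathbb Z,
\]
are distinct, so they make up \(\Sing(\J_d)\).

By a \emph{leaf closure} we mean the closure \(K=\overline L\) of a
regular leaf in \(\PP^2\). Its cone
\(\widehat K=\{z\in\C^3\setminus\{0\}:[z]\in K\}\) is invariant under
multiplication by \(\C^*\). A local solution of \(\dot z=J_d(z)\) in
complex time which starts above \(L\) stays above \(L\). By
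continuous dependence on initial data, a solution which starts in
\(\widehat K\) stays in \(\widehat K\). The same holds for \(X_d\)
and \(K\) in the affine chart. In particular, \(K\) meets each
regular leaf in an open and closed subset of that leaf, so it
contains the leaf through each of its regular points.

The following fact is classical; compare \cite{CLS}.

\begin{lemma}\label{lem:line}
Every leaf closure \(K\) meets the line \(\{z_3=0\}\).
\end{lemma}

\begin{proof}
Otherwise \(K\) is a compact subset of \(\C^2\). There is then
\(\rho>0\) such that every solution of \(\dot w=X_d(w)\) starting
in \(K\) is defined for \(|t|<\rho\) and stays in \(K\). The solution
through a regular point of \(K\) thus continues along every path
in \(\C\). It is entire, bounded and nonconstant, contrary to
Liouville's theorem.
\end{proof}

\section{A sector criterion}

We treat sectors of angle zero first.

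\begin{lemma}\label{lem:real}
If the cone over a leaf closure \(K\) contains a vector with real
nonnegative coordinates, then \(p_0\in K\).
\end{lemma}

\begin{proof}
Among such vectors choose \(x\) minimising
\[
R(x)=\max_{i,j}\frac{x_i-x_j}{x_1+x_2+x_3}.
\]
The minimum exists because \(R\) is homogeneous of degree zero and
\(K\) is compact. If \(R(x)=0\), then \([x]=p_0\). Suppose that
\(R(x)>0\), and let \(x(t)\in\widehat K\) solve \(\dot x=J_d(x)\)
with \(x(0)=x\). Its Taylor coefficients are nonnegative, and hence
so are its coordinates for small \(t>0\).

Let \((i,j)\) be any pair attaining the maximum at \(t=0\). Thus
\(x_i\) is a largest coordinate, \(x_j\) is a smallest one, and
\(i\ne j\). Since there are three indices, either \(i+1=j\) or
\(j+1=i\). In both cases \(x_{i+1}\leq x_{j+1}\). At \(t=0\) we
therefore have
\[
\dot x_i-\dot x_j=x_{i+1}^d-x_{j+1}^d\leq0,\qquad
\dot x_1+\dot x_2+\dot x_3>0.
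\]
So every quotient attaining the maximum has negative derivative,
and \(R(x(t))<R(x)\) for small \(t>0\). This contradicts the choice
of \(x\).
\end{proof}

For \(0\leq\delta<\pi\), consider the closed sector
\(C_\delta=\{re^{\ii\theta}:r\geq0,\ 0\leq\theta\leq\delta\}\).
Note that it contains \(0\).

\begin{proposition}\label{prop:sector}
If the cone over a leaf closure \(K\) meets \(C_\delta^3\) for some
\(\delta<\pi/d\), then \(p_0\in K\).
\end{proposition}

\begin{proof}
By compactness of \(K\), there is a least \(\delta\) for which
\(\widehat K\) meets \(C_\delta^3\). By Lemma~\ref{lem:real}, it
suffices to show that it is zero. Suppose that \(0<\delta<\pi/d\),
and take \(z\in\widehat K\cap C_\delta^3\).

Each side of \(C_\delta\) contains a nonzero coordinate of \(z\),
since otherwise a scalar multiple of \(z\) would fit in a narrower
sector. The permutation \(A\) and the reflection
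\(z\mapsto e^{\ii\delta}\bar z\) preserve \(C_\delta^3\) and replace
\(K\) by a leaf closure with the same least angle. Using them, we
may assume that \(z_2\) and \(z_3\) are nonzero and
\[
\arg z_2=0,\qquad \arg z_3=\delta,\qquad
z_1=re^{\ii\varphi}\quad(r\geq0,\ 0\leq\varphi<\delta),
\]
where we set \(\varphi=0\) if \(r=0\). Indeed, if one side contains
two nonzero coordinates, make it the real side and make them
\(z_1,z_2\). If each side contains just one, reflect if necessary so
that the coordinate of argument \(\delta\) is the cyclic successor
of the coordinate of argument \(0\), and then permute.

Fix \(0<\varepsilon<\min\{\delta,\pi-d\delta\}\), and let
\(z(t)\in\widehat K\) be the solution of
\[
\dot z=e^{\ii(\varepsilon-d\varphi)}J_d(z),\qquad z(0)=z,
\]
for small real \(t\geq0\). At \(t=0\), the formula
\(\frac{d}{dt}\arg z_i=\operatorname{Im}(\dot z_i/z_i)\) gives
\[
\frac{d}{dt}\arg z_2
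=\frac{|z_3|^d}{z_2}\sin\bigl(\varepsilon+d(\delta-\varphi)\bigr)>0,
\qquad
\frac{d}{dt}\arg z_3=\frac{r^d}{|z_3|}\sin(\varepsilon-\delta)\leq0.
\]
If \(\varphi>0\), the argument of \(z_1(t)\) stays close to
\(\varphi\in(0,\delta)\). If \(\varphi=0\), then
\[
z_1(t)=r+z_2^de^{\ii\varepsilon}t+O(t^2).
\]
For \(r>0\) its argument starts at \(0\) with positive derivative,
and for \(r=0\) its argument tends to \(\varepsilon\in(0,\delta)\).

In all cases there are constants \(c,c'>0\) such that, for small
\(t>0\), the three coordinates of \(z(t)\) are nonzero and have
arguments in \([ct,\,\delta+c't^2]\). For small \(t\) this interval
is shorter than \(\delta\). The vector
\(e^{-\ii ct}z(t)\in\widehat K\) then contradicts the minimality
of \(\delta\).
\end{proof}

\section{The coordinate line and the singularity count}

We now apply the sector criterion to the images of a leaf closure
under the powers of \(D\).

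\begin{lemma}\label{lem:block}
Every leaf closure \(K\) contains \(d+1\) singular points
\(p_a,p_{a+1},\ldots,p_{a+d}\) with consecutive indices.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:line} gives a point \([u:v:0]\in K\), so that
\([u:\xi^{-j}v:0]\in D^{-j}K\) for every \(j\). If \(uv=0\), or if
the angle between \(u\) and \(\xi^{-j}v\) is less than \(\pi/d\),
Proposition~\ref{prop:sector} gives \(p_0\in D^{-j}K\), that is,
\(p_j\in K\). When \(uv\ne0\), the condition says that \(\xi^j\)
lies in a fixed open arc of length \(2\pi/d\). Since \(N/d>d+1\),
this arc contains \(d+1\) consecutive powers of \(\xi\).
\end{proof}

\begin{remark}
The bound \(b_d\) already follows, by comparing progressions as in
\cite{CR}. We have \(A^{-1}(p_j)=p_{dj}\), so
Lemma~\ref{lem:block}, applied to \(K\) and to \(AK\), shows that
\(K\) contains \(p_{a+r}\) and \(p_{d(a'+s)}\) for some \(a,a'\) and
all \(0\leq r,s<d\). The \(d^2\) integers \(r-ds\) are consecutive,
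hence distinct modulo \(N\), so these two sets of \(d\) points share
at most one. Thus \(K\) contains at least \(2d-1\geq b_d\) singular
points.
\end{remark}

To reach all the singular points we use Poincar\'e's theorem: a
holomorphic vector field near a zero in \(\C^2\), whose two
eigenvalues are nonzero and have nonreal ratio, is linear in
suitable holomorphic coordinates \cite[Section~5]{IY}. At \(p_0\),
the linear part of \(X_d\) is
\[
\begin{pmatrix}-(d+1)&d\\-d&-1\end{pmatrix},
\qquad\text{with eigenvalues }\lambda,\bar\lambda,\qquad
\lambda=\frac{-(d+2)+\ii\sqrt3\,d}{2}.
\]
Since \(\operatorname{Im}\lambda^2<0\), their ratio is not real.
Hence \(X_d=\lambda x\,\partial_x+\bar\lambda y\,\partial_y\) on a
bidisc centred at \(p_0\). Let \(M^+\) and \(M^-\) be the closures
of the regular leaves containing the punctured \(x\)-axis and the
punctured \(y\)-axis, respectively. The next lemma is a standard
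property of such singularities; see \cite[Section~2.1]{FS1}.

\begin{lemma}\label{lem:separatrix}
A leaf closure \(K\) which contains \(p_j\) contains \(D^jM^+\) or
\(D^jM^-\).
\end{lemma}

\begin{proof}
Applying \(D^{-j}\), we may assume that \(j=0\). Then \(K\) has a
regular point \((x_0,y_0)\) in the bidisc. If \(x_0=0\), then
\(M^-\subset K\). Otherwise consider the orbit of
\(\ii\bar\lambda X_d\) through this point,
\[
\bigl(x_0e^{\ii|\lambda|^2t},\ y_0e^{\ii\bar\lambda^2t}\bigr),
\qquad t\geq0.
\]
Its first coordinate has constant modulus. The modulus of the
second is \(|y_0|e^{t\operatorname{Im}\lambda^2}\), which decreases
to zero. The orbit therefore stays in the bidisc and in \(K\), and
accumulates at \((x_0,0)\). Hence \(M^+\subset K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the finite family of leaf closures \(D^jM^\pm\). By
Lemmas~\ref{lem:block} and~\ref{lem:separatrix}, some of its members
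lie in \(\overline L\). Among them choose one, \(M\), which is
minimal for inclusion.

Since \(d+1\geq3\), Lemma~\ref{lem:block} shows that \(M\) contains
three singular points with consecutive indices.
Lemma~\ref{lem:separatrix} assigns a sign to each of them, and two
of the signs agree. Thus \(M\) contains \(D^jM^\sigma\) and
\(D^{j+k}M^\sigma\) for some \(j\), some sign \(\sigma\) and some
\(k\in\{1,2\}\). By minimality both sets equal \(M\), so
\(D^kM=M\). The integer \(N=d(d+1)+1\) is odd, and therefore
\(D^k\) permutes the \(N\) singular points transitively. As \(M\)
contains one of them, it contains them all, and so does
\(\overline L\).

Finally, an exceptional minimal set would contain the closure of a
regular leaf and no singular point, which is impossible.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CF}
C.~Camacho and L.~H.~de Figueiredo,
\emph{The dynamics of the Jouanolou foliation on the complex
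projective 2-space}, Ergodic Theory Dynam. Systems \textbf{21}
(2001), 757--766.

\bibitem{CLS}
C.~Camacho, A.~Lins Neto and P.~Sad,
\emph{Minimal sets of foliations on complex projective spaces},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{68} (1988), 187--203.

\bibitem{CR}
M.~Corr\^ea and F.~Reis,
\emph{Singularities in leaf closures on complex surfaces},
arXiv:2611.12402 (2026).

\bibitem{DNS}
T.-C.~Dinh, V.-A.~Nguy\^en and N.~Sibony,
\emph{Unique ergodicity for foliations on compact K\"ahler
surfaces}, Duke Math. J. \textbf{171} (2022), 2627--2698.

\bibitem{FS1}
J.~E.~Forn\ae ss and N.~Sibony,
\emph{Riemann surface laminations with singularities},
J. Geom. Anal. \textbf{18} (2008), 400--442; arXiv:0803.0703.

\bibitem{FS2}
J.~E.~Forn\ae ss and N.~Sibony,
\emph{Unique ergodicity of harmonic currents on singular foliations
of \(\PP^2\)}, Geom. Funct. Anal. \textbf{19} (2010), 1334--1377.

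\bibitem{G1}
S.~Gehlawat,
\emph{Structural stability of the Jouanolou foliations in every
degree}, arXiv:2609.35597 (2026).

\bibitem{G2}
S.~Gehlawat,
\emph{The Fatou--Julia decomposition of potential-compatible
foliations in \(\PP^2\)}, arXiv:2612.26468 (2026).

\bibitem{IY}
Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on analytic differential equations},
Graduate Studies in Mathematics, vol.~86, Amer. Math. Soc.,
Providence, RI, 2008.

\bibitem{Jouanolou}
J.-P.~Jouanolou,
\emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Mathematics, vol.~708, Springer, Berlin, 1979.

\end{thebibliography}

\end{document}
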